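\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title[Fundamental classes in string topology]
{On fundamental classes in string topology of classifying spaces}
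\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a compact Lie group $G$ and a field of characteristic $2$.
Hepworth and Lahtinen proved that the homology groups of the mapping
spaces $BG^X$, for $X$ homotopy equivalent to a finite graph,
form a positive homological h-graph field theory.
Here we give a short proof of their theorem.
We obtain the umkehr maps from relative fundamental classes,
which are characterised by a duality property involving no choices.
Two such classes differ by a unit of $H^0(-;\F_2)$ and so are equal,
and this uniqueness yields the field theory axioms.
The only input from manifold topology is Poincar\'e duality for the
powers of $G$.
We also check that our operations coincide with the original ones.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

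The homology of the free loop space of a closed oriented manifold
carries a product, found by Chas and Sullivan~\cite{ChasSullivan}.
Godin~\cite{Godin} enlarged it to a system of operations parameterized
by the homology of moduli spaces of surfaces.
Chataur and Menichi~\cite{ChataurMenichi} constructed a similar system
with the manifold replaced by the classifying space $BG$ of a finite group
or a connected compact Lie group.

Hepworth and Lahtinen~\cite{HL} then showed that, for classifying spaces
and in characteristic $2$, surfaces can be replaced by
\emph{h-graphs}, meaning spaces homotopy equivalent to finite graphs.
They called the resulting structure a
\emph{homological h-graph field theory}, or \emph{HHGFT}.
Lahtinen~\cite{LahtinenHigher} has used their operations to detect
homology classes of holomorphs of free groups,
and Bianchi~\cite{Bianchi} has constructed a counterpart of the theory
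for Poincar\'e duality spaces.
The construction in \cite{HL} is long, taking up sections~5 to~7 of that
paper, and our purpose is to replace it with a short one.

\subsection{Statement of the main result}

We will give a new proof of the following theorem.
Its terms are recalled in section~\ref{sec:hhgft}.

\begin{theorem}[Hepworth--Lahtinen]\label{thm:main}
For every compact Lie group $G$ and every field $\F$ of characteristic $2$
there is a positive HHGFT $\Phi^G$ over $\F$, of degree $-\dim(G)$, with
$\Phi^G_\ast(X)=H_\ast(BG^X;\F)$ for each h-graph $X$.
\end{theorem}

The interest of the theorem lies in the operations themselves,
so we will also verify that they have not changed.

\begin{theorem}\label{thm:comparison}
The theory $\Phi^G$ constructed in this paper is equal to the one
constructed in \cite{HL}.
\end{theorem}

\subsection{Remarks on the construction}

To a positive h-graph cobordism $X\to S\leftarrow Y$ one must associate
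an umkehr map for the restriction $r\colon BG^S\to BG^X$.
Hepworth and Lahtinen observed that if $P$ is a finite set of basepoints,
at least one in each component of $X$, then both $BG^S$ and $BG^X$ fibre
over $BG^P$ with homotopy fibres that are powers of $G$.
They built fibrewise smooth models of these spaces from fundamental
groupoids and applied a Pontryagin--Thom construction.
Much of their work goes into making the models natural and showing
that the result does not depend on $P$.

We keep their observation, but use it only to prove that something exists.
For any map $f\colon M\to N$, consider coherent families of $n$-cycles
in the homotopy fibres of $f$.  Each such family induces a map
$H_\ast(N)\to H_{\ast+n}(M)$.
We call it a \emph{fundamental class} if it satisfies
a relative form of Poincar\'e duality.
The proof rests on three facts.
\begin{enumerate}
	\item
	Over $\F_2$, a map has at most one fundamental class of a given degree.
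	\item
	If $q\colon N\to Q$ has a fundamental class, then $f$ has one
	if and only if $qf$ does.
	\item
	A map whose homotopy fibres are closed $n$-manifolds has a
	fundamental class, and this class is preserved by all pullbacks.
\end{enumerate}
The first two take a few lines each, and the third reduces to classical
Poincar\'e duality.
By (2) and (3), with $Q=BG^P$, the map $r$ has a fundamental class.
By (1) this class depends on $r$ alone.
Each field theory axiom then comes down to noticing that two classes
are both fundamental.

In this way we do without the fibrewise groupoids, the smooth models,
the Pontryagin--Thom construction and the double categories of \cite{HL}.
In their place we use the standard formal properties of local systems of
chain complexes, listed in subsection~\ref{subsec:local-systems}.
Our proof of Theorem~\ref{thm:main} relies on \cite{HL} only for the
definitions needed to state it.

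\subsection{Relation to the work of Lahtinen}

Apart from \cite{HL}, the closest earlier work is Lahtinen's theory of
twisted umkehr maps~\cite{LahtinenUmkehr}, developed for use in
\cite{GrodalLahtinen}.
There umkehr maps are described by a universal property, that of a
cartesian morphism in a certain category of parameterized objects.
Our fundamental classes are the case in which the parameterized objects
are shifts of the constant system $\F_2$.
Twisted forms of (2) and (3) appear in that paper in much greater
generality, by way of Costenoble--Waner duality,
and so does their use to produce an umkehr map from a triangle of spaces.
We claim no novelty for these ideas, although we prove the cases we need
directly.

What we add is their combination with the strict uniqueness in (1),
and the resulting proof of Theorem~\ref{thm:main}.
In particular, a fundamental class can be recognised one cobordism at a
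time, so that the gluing axiom for families follows from a pullback
diagram for a single pair of cobordisms.

\subsection{Other related work}

The operations on classes in section~\ref{sec:classes} follow the pattern
of Fulton and MacPherson's bivariant theories~\cite{FultonMacPherson},
and our fundamental classes are a variant of their strong orientations.
Duality with coefficients in arbitrary parameterized objects is treated by
Klein~\cite{Klein} and by May and Sigurdsson~\cite{MaySigurdsson}.
In string topology, the idea of determining an umkehr map
as the generator of a one-dimensional group of derived morphisms
appears in the work of F\'elix and Thomas~\cite{FelixThomas}.
They use it to define operations, up to a scalar, for single surfaces and
simply connected Gorenstein spaces.

\subsection{Organisation of the paper}

Section~\ref{sec:hhgft} recalls the definitions and computes the homotopy
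fibres of restriction to basepoints.
Section~\ref{sec:classes} treats fundamental classes of arbitrary maps,
and section~\ref{sec:umkehr} specialises to mapping spaces.
Theorem~\ref{thm:main} is proved in section~\ref{sec:push-pull}
and Theorem~\ref{thm:comparison} in section~\ref{sec:comparison}.

\subsection{Notation and conventions}

Spaces are $k$-spaces, and the base spaces of families are also weak
Hausdorff.  Manifolds are smooth and may be empty or disconnected.
A homotopy cartesian square may commute up to a specified homotopy.
We fix $G$ and put $d=-\dim(G)$.
A theory over $\F_2$ gives one over any field of characteristic $2$ by
extension of scalars.  So from now on all coefficients are in $\kk=\F_2$.

\section{H-graphs and homological h-graph field theories}
\label{sec:hhgft}

The first two subsections recall the definitions of
\cite[sections 2 and 3]{HL}.
The third records what we need to know about mapping spaces.

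\subsection{Families of h-graph cobordisms}

An \emph{h-graph} is a space homotopy equivalent to a finite CW complex
of dimension at most one.
A map $Y\to S$ of h-graphs is \emph{positive} if it is surjective on
$\pi_0$.  It is an \emph{h-embedding} if it belongs to a homotopy cofibre
(that is, homotopy pushout) square
\begin{equation}\label{eq:h-embedding}
\vcenter{\xymatrix{
	A\ar[r]\ar[d] & Y\ar[d]\\
	K\ar[r] & S
}}
\end{equation}
with $K$ an h-graph and $A$ homotopy equivalent to a finite set.
A \emph{family of h-graphs} over $B$ is a Hurewicz fibration $U\to B$
all of whose fibres $U_b$ are h-graphs.

\begin{definition}
Let $X$ and $Y$ be h-graphs.
A \emph{positive family of h-graph cobordisms} $S/B\colon X\hto Y$
is a family of h-graphs $S$ over $B$ with a closed fibrewise
cofibration $B\times(X\sqcup Y)\to S$, such that for all $b\in B$
the map $X\to S_b$ is positive and the map $Y\to S_b$ is an h-embedding.
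We write $\chi(S,X)$ for the function $b\mapsto\chi(S_b)-\chi(X)$.
\end{definition}

All families of cobordisms in this paper are positive.
The \emph{composite} of $S/B\colon X\hto Y$ and $T/C\colon Y\hto Z$ is
the family
\[
	T\circ S=(T\times B)\cup_{C\times B\times Y}(C\times S)
\]
over $C\times B$, with fibres $T_c\cup_Y S_b$.
The \emph{disjoint union} of $S_1/B_1$ and $S_2/B_2$, written
$S_1\sqcup S_2$, is the family $(S_1\times B_2)\sqcup(B_1\times S_2)$
over $B_1\times B_2$.
A \emph{2-cell} $\varphi$ from $S/B\colon X\hto Y$ to
$S'/B'\colon X'\hto Y'$ consists of homotopy equivalences
$\varphi_X\colon X\to X'$ and $\varphi_Y\colon Y\to Y'$,
a map $\varphi_B\colon B\to B'$, and a map $\varphi_S\colon S\to S'$
that covers $\varphi_B$, extends $\varphi_B\times(\varphi_X\sqcup\varphi_Y)$,
and is a homotopy equivalence on each fibre.

\subsection{Homological h-graph field theories}

\begin{definition}\label{def:hhgft}
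A \emph{positive HHGFT of degree $d$} has two parts.
The first is a strong symmetric monoidal functor $\Phi_\ast$ from
h-graphs and homotopy equivalences, under disjoint union,
to graded vector spaces.  We write $\Phi_\otimes$ for its monoidality
isomorphism.  The second is an operation
\[
	\Phi(S/B)\colon
	H_{\ast-d\chi(S,X)}(B)\otimes\Phi_\ast(X)\longto\Phi_\ast(Y)
\]
for each positive family $S/B\colon X\hto Y$.
The following axioms must hold, where Greek letters $\beta$ and $\gamma$
denote homology classes of the base spaces.

\smallskip\noindent\emph{Base change.} For each 2-cell $\varphi$,
\[
	\Phi_\ast(\varphi_Y)\bigl(\Phi(S/B)(\beta\otimes x)\bigr)
	=
	\Phi(S'/B')\bigl((\varphi_B)_\ast\beta\otimes\Phi_\ast(\varphi_X)x\bigr).
\]
\emph{Gluing.} For composable families,
\[
	\Phi(T\circ S/C\times B)\bigl((\gamma\times\beta)\otimes x\bigr)
	=
	\Phi(T/C)\bigl(\gamma\otimes\Phi(S/B)(\beta\otimes x)\bigr).
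\]
\emph{Identity.} For the cylinder on $X$,
\[
	\Phi\bigl((X\times I)/\pt\bigr)(1\otimes x)=x.
\]
\emph{Monoidality.} If $y_i=\Phi(S_i/B_i)(\beta_i\otimes x_i)$ for $i=1,2$,
then
\[
	\Phi(S_1\sqcup S_2/B_1\times B_2)
	\bigl((\beta_1\times\beta_2)\otimes\Phi_\otimes(x_1\otimes x_2)\bigr)
	=
	\Phi_\otimes(y_1\otimes y_2).
\]
\end{definition}

Homology is a direct sum over path components, so it is enough to define
the operations and check the axioms over path-connected bases.
\emph{From now on the bases of all families are path-connected.}
Thus $\chi(S,X)$ is an integer.

\subsection{Mapping spaces}

For a family of h-graphs $U$ over $B$, let
$BG^U=\Map_B(U,B\times BG)$ be the fibrewise mapping space.
It is a Hurewicz fibration over $B$ whose fibres are the ordinary mapping
spaces $BG^{U_b}$, and its formation commutes with pullback in $B$.
See \cite[sections 1.3 and 2.2]{MaySigurdsson}.
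We will use two standard facts.
\begin{enumerate}
	\item[(M1)]
	The homotopy fibres of a map between fibrations over $B$
	are weakly equivalent to those of its restrictions to the fibres over $B$.
	\item[(M2)]
	The functor $BG^{(-)}$ takes homotopy cofibre squares of spaces
	to homotopy cartesian squares.
\end{enumerate}
The next lemma is the only place where the nature of $G$ matters.

\begin{lemma}\label{lem:fibres}
Let $A\to X$ be a positive map of h-graphs, with $A$ homotopy equivalent
to a finite set.  Then each homotopy fibre of $BG^X\to BG^A$ is weakly
equivalent to the closed manifold $G^{\chi(A)-\chi(X)}$.
\end{lemma}

\begin{proof}
We may assume that $A$ is a finite set.  We extend $A\to X$ over a graph
$\Gamma$ with vertex set $A$ as follows.
For each component of $X$, pick an element $a\in A$ mapping into it.
Join $a$ by an edge to each other element mapping into that component,
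and send these edges to any paths with the right endpoints.
Then attach loops at $a$, and send them to a basis for the fundamental
group of the component.
The map $\Gamma\to X$ is an isomorphism on $\pi_0$ and $\pi_1$, and so is a
homotopy equivalence.  Thus $\Gamma$ has $\chi(A)-\chi(X)$ edges.
A fibre of the fibration $BG^\Gamma\to BG^A$ is a product, over these
edges, of spaces of paths in $BG$ with given endpoints.
Each factor is equivalent to $\Omega BG\simeq G$.
\end{proof}

\section{Fundamental classes}
\label{sec:classes}

This section proves the three facts stated in the introduction.
It concerns arbitrary spaces, and makes no reference to h-graphs.
Throughout it,
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
	M'\ar[r]^u\ar[d]_{f'} & M\ar[d]^f\\
	N'\ar[r]^v & N
}}
\end{equation}
denotes a homotopy cartesian square.

\subsection{Local systems}\label{subsec:local-systems}

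A \emph{local system} $L$ on $M$ is a functor from the singular complex
of $M$ to the derived $\infty$-category of $\kk$.
Informally, it is a locally constant family of chain complexes $L_x$,
called its stalks.
We work in the homotopy category $\calD(M)$ of local systems.
This is a triangulated category whose shift $\Sigma$ raises
homological degree, and we write $\kk_M$ for the constant system.
We need the following properties of diagram categories and homotopy Kan
extensions.  See \cite[section 4.3]{HTT}, \cite{ABG} and
\cite[sections 2 and 3]{CSY}.
\begin{enumerate}
	\item[(L1)]
	Isomorphisms are detected on stalks.  The stalkwise truncations
	$\tau_{\geq n}$ and $\tau_{\leq n}$ define a t-structure, whose heart
	consists of the ordinary local coefficient systems of $\kk$-vector spaces.
	\item[(L2)]
	For $f\colon M\to N$, the pullback $f^\ast\colon\calD(N)\to\calD(M)$
	has a left adjoint $f_!$ and a right adjoint $Rf_\ast$, both exact.
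	When $N=\pt$ these are the homotopy colimit $C_\ast(M;L)$ and
	homotopy limit $C^\ast(M;L)$, which on the heart compute ordinary
	homology and cohomology with local coefficients.
	In general $C_\ast(N;f_!L)=C_\ast(M;L)$, and the counit
	$f_!\kk_M\to\kk_N$ induces $f_\ast\colon H_\ast(M)\to H_\ast(N)$.
	\item[(L3)]
	For the square \eqref{eq:square}, the base change maps
	$f'_!u^\ast\to v^\ast f_!$ and $v^\ast Rf_\ast\to Rf'_\ast u^\ast$
	are isomorphisms, compatible with pasting of squares.
	In particular the stalks of $f_!L$ and $Rf_\ast L$ at $y$ are
	$C_\ast(M_y;L)$ and $C^\ast(M_y;L)$, where $M_y$ is the homotopy fibre.
	\item[(L4)]
	For $L\in\calD(N)$ there is a natural isomorphism
	$f_!f^\ast L\cong L\otimes f_!\kk_M$, given on stalks by
	$C_\ast(M_y;L_y)\cong L_y\otimes C_\ast(M_y)$.
\end{enumerate}
We write $\varepsilon$ for the counit of either adjunction.

\subsection{Classes and their umkehr maps}

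\begin{definition}
A \emph{class of degree $n$} for $f\colon M\to N$ is an element of
\[
	\bbH_n(f)=\Hom(\Sigma^n\kk_N,\,f_!\kk_M).
\]
The integer $n$ may be negative.  If $N=\pt$ then $\bbH_n(f)=H_n(M)$.
A class $\theta\in\bbH_n(f)$ gives rise to the following.
\begin{itemize}
	\item
	The \emph{umkehr map} $\theta^!\colon H_\ast(N)\to H_{\ast+n}(M)$,
	obtained by applying $H_\ast(N;-)$ to $\theta$.
	\item
	The \emph{pullback} $v^\ast\theta\in\bbH_n(f')$ along a square
	\eqref{eq:square}, obtained by applying $v^\ast$ and using (L3).
	\item
	For each morphism $a\colon\Sigma^j\kk_M\to L$ in $\calD(M)$,
	the \emph{cap product}
	\[
		a\cap\theta=f_!(a)\circ\Sigma^j\theta
		\colon\Sigma^{j+n}\kk_N\longto f_!L.
	\]
\end{itemize}
\end{definition}

Two cases of the cap product will recur.
An element $\mu$ of $H^0(M)=\Hom(\kk_M,\kk_M)$ gives a class
$\mu\cap\theta\in\bbH_n(f)$.
And a class $\eta\in\bbH_l(q)$ for a further map $q\colon N\to Q$
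gives a class $\theta\cap\eta\in\bbH_{n+l}(qf)$.

\begin{lemma}\label{lem:formal}
These constructions have the following properties.
\begin{enumerate}
	\item[(a)]
	$(a\cap\theta)\cap\eta=a\cap(\theta\cap\eta)$ and
	$(\theta\cap\eta)^!=\theta^!\circ\eta^!$.
	\item[(b)]
	Pullback is transitive, and
	$v^\ast(a\cap\theta)=u^\ast a\cap v^\ast\theta$.
	\item[(c)]
	$u_\ast\circ(v^\ast\theta)^!=\theta^!\circ v_\ast$.
	\item[(d)]
	If $f'=1_W\times f$ and $u,v$ are the projections, then
	$(v^\ast\theta)^!(w\times x)=w\times\theta^!(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $(qf)_!=q_!f_!$, and (b) because the base change
maps are natural and compatible with pasting.
The base change map $f'_!u^\ast\to v^\ast f_!$ is by definition adjoint to
$f_!\varepsilon\colon v_!f'_!u^\ast=f_!u_!u^\ast\to f_!$.
So naturality of $\varepsilon\colon v_!v^\ast\to\id$ gives
\[
	f_!(\varepsilon)\circ v_!(v^\ast\theta)=\theta\circ\varepsilon
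	\colon\Sigma^nv_!\kk_{N'}\longto f_!\kk_M,
\]
and applying $H_\ast(N;-)$ gives (c).
In (d) we have $v_!v^\ast L\cong C_\ast(W)\otimes L$ naturally in $L$,
so that $v_!(v^\ast\theta)$ becomes $1\otimes\theta$.
On applying $H_\ast(N;-)$, the isomorphisms for $L=\kk_N$ and
$L=f_!\kk_M$ become the K\"unneth isomorphisms for $W\times N$ and
$W\times M$, and (d) follows.
\end{proof}

\subsection{Uniqueness and composition}

\begin{definition}\label{def:fundamental}
A class $\theta\in\bbH_n(f)$ is \emph{fundamental} if the map
\[
	-\cap\theta\colon\Hom(\kk_M,L)\longto\Hom(\Sigma^n\kk_N,f_!L)
\]
is bijective for every $L\in\calD(M)$.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $\theta\in\bbH_n(f)$ be fundamental.  Then every element of $\bbH_n(f)$
equals $\mu\cap\theta$ for a unique $\mu\in H^0(M)$,
and $\theta$ is the only one that is fundamental.
\end{lemma}

\begin{proof}
The first claim is the case $L=\kk_M$ of the definition.
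If $\mu\cap\theta$ is also fundamental, then
$\theta=\mu'\cap(\mu\cap\theta)$ for some $\mu'$, and so $\mu'\mu=1$.
Thus $\mu$ is a nowhere vanishing function $\pi_0M\to\F_2$.
Hence $\mu=1$.
\end{proof}

When $f$ has a fundamental class of the degree under consideration,
we denote it by $[f]$ and write $f^!=[f]^!$.

\begin{lemma}\label{lem:compose}
Let $M\xrightarrow{f}N\xrightarrow{q}Q$ be maps, and suppose that $q$ has a
fundamental class of degree $l$.
Then $\theta\mapsto\theta\cap[q]$ is a bijection
$\bbH_n(f)\to\bbH_{n+l}(qf)$, and $\theta$ is fundamental if and only if
$\theta\cap[q]$ is.  In that case $[qf]=[f]\cap[q]$ and
$(qf)^!=f^!\circ q^!$.
\end{lemma}

\begin{proof}
The first claim is Definition~\ref{def:fundamental} for $q$ and the local
system $\Sigma^{-n}f_!\kk_M$.
By Lemma~\ref{lem:formal}(a), cap product with $\theta\cap[q]$ is the
composite
\[
	\Hom(\kk_M,L)
	\xrightarrow{\ \cap\,\theta\ }
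	\Hom(\Sigma^n\kk_N,f_!L)
	\xrightarrow{\ \cap\,[q]\ }
	\Hom(\Sigma^{n+l}\kk_Q,q_!f_!L).
\]
The second map is bijective, which proves the second claim.
The formulas follow from Lemmas~\ref{lem:unique} and~\ref{lem:formal}(a).
\end{proof}

\begin{definition}
The square \eqref{eq:square} is \emph{transverse} if $f$ has a fundamental
class and $v^\ast[f]$ is a fundamental class for $f'$.
\end{definition}

By Lemmas~\ref{lem:unique} and~\ref{lem:formal}(c),
a transverse square satisfies $v^\ast[f]=[f']$ and
\begin{equation}\label{eq:push-pull}
	u_\ast\circ(f')^!=f^!\circ v_\ast.
\end{equation}

\begin{example}\label{ex:equivalences}
If $f$ has a fundamental class and $u$ and $v$ are weak equivalences,
then the square is transverse, since $u^\ast$ and $v^\ast$ are equivalences
of categories.  An identity map has the identity morphism as a
fundamental class.  Taking $f=v=\id$, we see that
any weak equivalence $u$ has a fundamental class of degree $0$, and that
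$u_\ast u^!=\id$.
\end{example}

\subsection{Existence}

A space $F$ weakly equivalent to a closed $n$-manifold has a unique class
$[F]\in H_n(F)$ that is non-zero on every component.
Classical Poincar\'e duality~\cite{Spanier} says that
$-\cap[F]\colon H^j(F;E)\to H_{n-j}(F;E)$ is an isomorphism for every $j$
and every ordinary local coefficient system $E$ of $\kk$-vector spaces.

\begin{lemma}\label{lem:poincare}
The class $[F]$ is fundamental for the map $F\to\pt$.
\end{lemma}

\begin{proof}
We may take $F$ to be a closed $n$-manifold.
We must show that the natural transformation
$-\cap[F]\colon\Hom(\kk_F,L)\to H_n(F;L)$
between homological functors of $L$ is an isomorphism.
For $L=\Sigma^jE$ with $E$ in the heart, this is the classical theorem.
The five lemma extends it to all $L$ with homology in finitely many degrees.
Finally, $F$ is a finite CW complex of dimension at most $n$, and its
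skeletal filtration shows that both functors vanish on systems with no
homology in degrees $0,\dots,n$.  So both functors take the maps
$L\leftarrow\tau_{\geq0}L\to\tau_{\leq n}\tau_{\geq0}L$ to isomorphisms,
and the general case follows.
\end{proof}

We say that a map has \emph{$n$-manifold fibres} if each of its homotopy
fibres is weakly equivalent to a closed $n$-manifold.

\begin{proposition}\label{prop:manifold-fibres}
A map $p\colon M\to Q$ with $n$-manifold fibres has a fundamental class of
degree $n$.  It is the only element of $\bbH_n(p)$ whose pullback to each
point $y\in Q$ is $[M_y]$.  Consequently every homotopy cartesian square
with right-hand edge $p$ is transverse.
\end{proposition}

\begin{proof}
The stalks $C_\ast(M_y)$ of $p_!\kk_M$ have no homology above degree $n$.
So by (L1), a morphism $\Sigma^n\kk_Q\to p_!\kk_M$ is the same thing as a
section of the ordinary coefficient system $y\mapsto H_n(M_y)$.
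The classes $[M_y]$ are preserved by weak equivalences and so form such a
section.  Call the resulting class $\theta$.
All the claims will follow once we know that $\theta$ is fundamental.

Given $L\in\calD(M)$, use (L4) to form the morphism
\[
	c\colon\Sigma^nRp_\ast L
	\xrightarrow{\ 1\otimes\theta\ }
	Rp_\ast L\otimes p_!\kk_M
	\cong
	p_!p^\ast Rp_\ast L
	\xrightarrow{\ p_!\varepsilon\ }
	p_!L.
\]
If $a\colon\Sigma^j\kk_M\to L$ has adjoint
$\tilde a\colon\Sigma^j\kk_Q\to Rp_\ast L$, then naturality in (L4) gives
\begin{equation}\label{eq:cap}
	c\circ\Sigma^n\tilde a
	=p_!(\varepsilon\circ p^\ast\tilde a)\circ\Sigma^j\theta
	=a\cap\theta.
\end{equation}
It therefore suffices to show that $c$ is an isomorphism.
By (L3) and (L4), its stalk at $y$ is the morphism
$\Sigma^nC^\ast(M_y;L)\to C_\ast(M_y;L)$ formed in the same way from
$M_y\to\pt$ and $[M_y]$.  By \eqref{eq:cap} for this map, the stalk induces
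$-\cap[M_y]$ on homology.  This is bijective by Lemma~\ref{lem:poincare}.
\end{proof}

\begin{proposition}\label{prop:triangle}
Let $M\xrightarrow{f}N\xrightarrow{q}Q$ be maps such that $q$ has
$n$-manifold fibres and $qf$ has $m$-manifold fibres.
\begin{enumerate}
	\item[(a)]
	The map $f$ has a fundamental class of degree $m-n$.
	\item[(b)]
	If both squares of the diagram
	\[\xymatrix@R=3.5ex{
		M'\ar[r]^u\ar[d]_{f'} & M\ar[d]^f\\
		N'\ar[r]^v\ar[d]_{q'} & N\ar[d]^q\\
		Q'\ar[r]^g & Q
	}\]
	are homotopy cartesian, then the upper one is transverse.
	\item[(c)]
	For any space $W$, the map $1_W\times f$ has a fundamental class of
	degree $m-n$, and $(1_W\times f)^!(w\times x)=w\times f^!(x)$.
	The same holds with the factors exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:manifold-fibres} provides $[q]$ and $[qf]$,
so (a) follows from Lemma~\ref{lem:compose}.
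In (b), Proposition~\ref{prop:manifold-fibres} and
Lemma~\ref{lem:formal}(b) give
\[
	v^\ast[f]\cap[q']=v^\ast[f]\cap g^\ast[q]=g^\ast[qf]=[q'f'],
\]
so that $v^\ast[f]$ is fundamental by Lemma~\ref{lem:compose}.
For (c), apply (b) to the projection $g\colon W\times Q\to Q$ and use
Lemma~\ref{lem:formal}(d).
\end{proof}

\begin{remark}
Arbitrary pullbacks of $f$ need not be transverse.
The map $\pt\to S^1$ has a fundamental class of degree $-1$,
whose pullback along $\pt\to S^1$ lies in $H_{-1}(\Omega S^1)=0$.
It is the h-embedding condition that will place us in the situation of (b).
\end{remark}

\section{Constructing the umkehr maps}
\label{sec:umkehr}

We now apply section~\ref{sec:classes} to restriction maps between mapping
spaces.  We first obtain their fundamental classes, and then show that the
square which arises from gluing two families is transverse.

\subsection{Fundamental classes of restriction maps}

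\begin{definition}
A map $U\to V$ of families of h-graphs over $B$ is \emph{admissible}
if there exist a finite set $P$ and a map $B\times P\to U$ over $B$
such that $P\to U_b$ and $P\to V_b$ are positive for every $b\in B$.
\end{definition}

The set $P$ is not part of the data.
For families $S/B\colon X\hto Y$ and $T/C\colon Y\hto Z$, the inclusions
$B\times X\to S$ and $C\times S\to T\circ S$ are admissible,
as one sees by taking a point in each component of $X$.

\begin{proposition}\label{prop:restriction}
Let $U\to V$ be an admissible map over $B$, let $r\colon BG^V\to BG^U$ be
the restriction map, and let $n=d\,(\chi(V_b)-\chi(U_b))$.
\begin{enumerate}
	\item[(a)]
	The map $r$ has a fundamental class of degree $n$, and
	Proposition~\ref{prop:triangle}(c) applies to it.
	\item[(b)]
	For any map of bases $h\colon B'\to B$, the square
	\[\xymatrix@R=3.5ex{
		BG^{h^\ast V}\ar[r]\ar[d] & BG^V\ar[d]^r\\
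		BG^{h^\ast U}\ar[r] & BG^U
	}\]
	is transverse.  In particular $[r]$ pulls back to the fundamental class
	of $r_b\colon BG^{V_b}\to BG^{U_b}$ for each $b\in B$.
	\item[(c)]
	No other element of $\bbH_n(r)$ pulls back to $[r_b]$ for each $b\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $P$ as in the definition, and consider
\[
	BG^V\xrightarrow{\ r\ }BG^U\xrightarrow{\ q\ }B\times BG^P.
\]
By (M1) and Lemma~\ref{lem:fibres}, the homotopy fibres of $q$ and $qr$ are
$G^{|P|-\chi(U_b)}$ and $G^{|P|-\chi(V_b)}$.
So Proposition~\ref{prop:triangle} applies, and gives (a).
It also gives (b), on pulling back these three fibrations over $B$ along $h$.

For (c), use Lemma~\ref{lem:unique} to write such an element as
$\mu\cap[r]$ with $\mu\in H^0(BG^V)$.
By (b) it pulls back over $b$ to $\mu_b\cap[r_b]$, where $\mu_b$ is the
restriction of $\mu$ to $BG^{V_b}$.  Thus $\mu_b=1$ for every $b$,
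again by Lemma~\ref{lem:unique}.
Since $\mu$ is a function on $\pi_0(BG^V)$, it follows that $\mu=1$.
\end{proof}

\subsection{The gluing square}

For a family $S/B\colon X\hto Y$, restriction to the two ends gives maps
\[
	B\times BG^X\xleftarrow{\ r_S\ }BG^S\xrightarrow{\ \sigma_S\ }BG^Y.
\]
By Proposition~\ref{prop:restriction}, the map $r_S$ has a fundamental class
of degree $d\chi(S,X)$.

\begin{proposition}\label{prop:gluing}
For families $S/B\colon X\hto Y$ and $T/C\colon Y\hto Z$,
the square of restriction maps
\begin{equation}\label{eq:gluing}
\vcenter{\xymatrix@C=4em{
	BG^{T\circ S}\ar[r]^u\ar[d]_\rho & BG^T\ar[d]^{r_T}\\
	C\times BG^S\ar[r]^{1\times\sigma_S} & C\times BG^Y
}}
\end{equation}
is transverse.
\end{proposition}

\begin{proof}
Suppose first that $B=C=\pt$.  Choose a square \eqref{eq:h-embedding} for
the h-embedding $Y\to S$.  We may assume that $A\to Y$ is positive.
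Indeed, we can choose a point in each component of $Y$ and add these as
isolated points to both $A$ and $K$, which changes the double mapping
cylinder only by attaching whiskers.  Now consider the diagram
\[\xymatrix@R=3.5ex{
	BG^{T\cup_YS}\ar[r]\ar[d] & BG^T\ar[d]\\
	BG^S\ar[r]\ar[d] & BG^Y\ar[d]\\
	BG^K\ar[r] & BG^A.
}\]
Both squares are homotopy cartesian by (M2).
The maps $A\to Y$ and $A\to T$ are positive, so by Lemma~\ref{lem:fibres}
the right-hand column satisfies the hypotheses of
Proposition~\ref{prop:triangle}.  Hence the upper square is transverse.

In general, for each $(c,b)\in C\times B$, the square for the pair
$T_c$, $S_b$ maps to \eqref{eq:gluing} by the inclusions of fibres.
With (M1), this shows that \eqref{eq:gluing} is homotopy cartesian.
Let $\theta=(1\times\sigma_S)^\ast[r_T]$.  It has the same degree as $[\rho]$,
because $\chi(T_c\cup_YS_b)-\chi(S_b)=\chi(T_c)-\chi(Y)$.
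By transitivity of pullback and Proposition~\ref{prop:restriction}(b),
the pullback of $\theta$ over $(c,b)$ is $\sigma_{S_b}^\ast[r_{T_c}]$.
This equals $[\rho_{(c,b)}]$ by the first paragraph.
So $\theta=[\rho]$ by Proposition~\ref{prop:restriction}(c).
\end{proof}

\section{The push-pull construction}
\label{sec:push-pull}

In this section we prove Theorem~\ref{thm:main} by writing down the theory
$\Phi=\Phi^G$ and checking the four axioms of Definition~\ref{def:hhgft}.

\subsection{Defining the HHGFT}

Put $\Phi_\ast(X)=H_\ast(BG^X)$.
A homotopy equivalence $\psi\colon X\to X'$ induces a homotopy equivalence
$BG^\psi\colon BG^{X'}\to BG^X$, and we put
$\Phi_\ast(\psi)=(BG^\psi)_\ast^{-1}$.
Since $BG^{X_1\sqcup X_2}=BG^{X_1}\times BG^{X_2}$ and $BG^\emptyset=\pt$,
the cross product makes $\Phi_\ast$ a strong symmetric monoidal functor.
For a family $S/B\colon X\hto Y$ we define
\begin{equation}\label{eq:operation}
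	\Phi(S/B)(\beta\otimes x)=(\sigma_S)_\ast\,r_S^!(\beta\times x).
\end{equation}
This raises degrees by $d\chi(S,X)$, as required.

\subsection{Verifying the axioms}

\subsubsection*{Base change}
Let $\varphi$ be a 2-cell from $S/B$ to $S'/B'$, and let
$S''=\varphi_B^\ast S'$.  The maps $S\to S''\to S'$ give a commutative diagram
\[\xymatrix@C=4.5em{
	BG^S\ar[d]_{r_S}
	& BG^{S''}\ar[l]_e\ar[r]^u\ar[d]^{r_{S''}}
	& BG^{S'}\ar[d]^{r_{S'}}\\
	B\times BG^X
	& B\times BG^{X'}\ar[l]_{1\times BG^{\varphi_X}}\ar[r]^{\varphi_B\times1}
	& B'\times BG^{X'}
}\]
with $\sigma_S\circ e=BG^{\varphi_Y}\circ\sigma_{S'}\circ u$.
The horizontal maps on the left are weak equivalences by (M1), so the
left square is transverse by Example~\ref{ex:equivalences}.
The right square is transverse by Proposition~\ref{prop:restriction}(b).
Put $x'=\Phi_\ast(\varphi_X)x$ and $z=r_{S''}^!(\beta\times x')$.
Using \eqref{eq:push-pull} for each square, we find
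\begin{align*}
	\Phi(S/B)(\beta\otimes x)
	&=(\sigma_S)_\ast e_\ast z
	=(BG^{\varphi_Y})_\ast(\sigma_{S'})_\ast u_\ast z\\
	&=\Phi_\ast(\varphi_Y)^{-1}\,
		\Phi(S'/B')\bigl((\varphi_B)_\ast\beta\otimes x'\bigr).
\end{align*}

\subsubsection*{Gluing}
In the notation of \eqref{eq:gluing} we have
$r_{T\circ S}=(1_C\times r_S)\circ\rho$ and
$\sigma_{T\circ S}=\sigma_T\circ u$.  Therefore
\begin{align*}
	\Phi(T\circ S/C\times B)\bigl((\gamma\times\beta)\otimes x\bigr)
	&=(\sigma_T)_\ast u_\ast\,\rho^!\,(1\times r_S)^!(\gamma\times\beta\times x)\\
	&=(\sigma_T)_\ast u_\ast\,\rho^!\bigl(\gamma\times r_S^!(\beta\times x)\bigr)\\
	&=(\sigma_T)_\ast\,r_T^!
		\bigl(\gamma\times(\sigma_S)_\ast r_S^!(\beta\times x)\bigr)\\
	&=\Phi(T/C)\bigl(\gamma\otimes\Phi(S/B)(\beta\otimes x)\bigr).
\end{align*}
The first three equalities use Lemma~\ref{lem:compose},
Proposition~\ref{prop:triangle}(c) and Proposition~\ref{prop:gluing},
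in that order.

\subsubsection*{Identity}
For $S=X\times I$ the maps $r_S$ and $\sigma_S$ are homotopic, and $r_S$ is
a homotopy equivalence.  So
$(\sigma_S)_\ast r_S^!=(r_S)_\ast r_S^!=\id$ by
Example~\ref{ex:equivalences}.

\subsubsection*{Monoidality}
Let $S=S_1\sqcup S_2$.  Then $BG^S=BG^{S_1}\times BG^{S_2}$ and
$\sigma_S=\sigma_{S_1}\times\sigma_{S_2}$.  After permuting the factors of
its target, which is harmless by Example~\ref{ex:equivalences},
the map $r_S$ becomes $(1\times r_{S_2})\circ(r_{S_1}\times1)$.
So Lemma~\ref{lem:compose} and Proposition~\ref{prop:triangle}(c) give
\[
	r_S^!(\beta_1\times\beta_2\times x_1\times x_2)
	=r_{S_1}^!(\beta_1\times x_1)\times r_{S_2}^!(\beta_2\times x_2).
\]
Applying $(\sigma_S)_\ast$ gives the axiom, and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Comparison with Hepworth and Lahtinen's theory}
\label{sec:comparison}

This section proves Theorem~\ref{thm:comparison}.  It plays no part in the
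proof of Theorem~\ref{thm:main}.
The method is to refine the Pontryagin--Thom construction to a class,
and then to recognise that class as fundamental.

Let $q\colon N\to Q$ and $M\to Q$ be bundles of closed manifolds over a finite
CW complex, with fibres of dimensions $n$ and $m$, and let
$f\colon M\to N$ be a fibrewise smooth map.
We recall its Pontryagin--Thom umkehr map from
\cite[section II.12]{CrabbJames}.
Lift $f$ to a fibrewise smooth embedding of $M$ in $E=N\times\R^l$, with a
fibrewise tubular neighbourhood $O$ contained in $D=N\times D^l$.
The umkehr map is the composite
\begin{equation}\label{eq:PT}
\begin{split}
	H_\ast(N)\cong H_{\ast+l}(E,E\setminus D)
	&\longto H_{\ast+l}(E,E\setminus M)\\
	&\cong H_{\ast+l}(O,O\setminus M)
	\cong H_{\ast+m-n}(M),
\end{split}
\end{equation}
in which the isomorphisms are suspension, excision and the Thom isomorphism.

\begin{lemma}\label{lem:PT}
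The composite \eqref{eq:PT} is equal to $f^!$.
\end{lemma}

\begin{proof}
For a map $\pi\colon W\to N$ and a subspace $W_0\subset W$, let
$\calC(W,W_0)\in\calD(N)$ be the cofibre of
$(\pi|W_0)_!\kk_{W_0}\to\pi_!\kk_W$.
Its stalks are the chain complexes of the pairs of homotopy fibres, and
$H_\ast(N;\calC(W,W_0))=H_\ast(W,W_0)$.
Then \eqref{eq:PT} is the result of applying $H_\ast(N;-)$ to
\begin{equation}\label{eq:PT-class}
\begin{split}
	\Sigma^l\kk_N\cong\calC(E,E\setminus D)
	&\longto\calC(E,E\setminus M)\\
	&\cong\calC(O,O\setminus M)
	\cong\Sigma^{l+n-m}f_!\kk_M.
\end{split}
\end{equation}
Here the excision map is an isomorphism on stalks, because the open cover
$\{O,E\setminus M\}$ of $E$ pulls back to an open cover of each homotopy fibre.
For the last isomorphism, note that $O\to N$ is homotopic relative to $M$
to the bundle projection $O\to M$ followed by $f$.
The fibrewise chains of $(O,O\setminus M)$ over $M$ have homology $\F_2$
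concentrated in degree $l+n-m$, and so form the local system
$\Sigma^{l+n-m}\kk_M$.

After desuspension, \eqref{eq:PT-class} is a class $\theta\in\bbH_{m-n}(f)$
whose umkehr map is \eqref{eq:PT}.  Let $y\in Q$.
The inclusions of the fibres over $y$ map the sequence \eqref{eq:PT-class}
for $f_y\colon M_y\to N_y$ to the restriction of the sequence for $f$, and on
the outer terms they give the base change isomorphisms.
So the pullback $\theta_y$ of $\theta$ induces the map \eqref{eq:PT} for $f_y$.
That map takes $[N_y]$ to $[M_y]$, since the suspension of $[N_y]$
generates the local homology of $E_y$ at each point of $M_y$.
Thus the pullback of $\theta\cap[q]$ to $y$ is
\[
	\theta_y\cap[N_y]=\theta_y^![N_y]=[M_y].
\]
Proposition~\ref{prop:manifold-fibres} now gives $\theta\cap[q]=[qf]$,
and Lemma~\ref{lem:compose} gives $\theta=[f]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
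The two theories have the same functor $\Phi_\ast$.
By the base change axiom and CW approximation, it is enough to compare their
operations for a family $S/B\colon X\hto Y$ over a CW complex.
The operation of \cite[sections 4, 6 and 7]{HL} is then given by
formula~\eqref{eq:operation}, with the umkehr map defined as follows.
One chooses basepoints $P$ for $X$ and replaces $r_S$, through a zig-zag of
homotopy equivalences, by a fibrewise smooth map $f$ between bundles of
closed manifolds over $Q=B\times BG^P$.  One then pulls $f$ back to each finite
subcomplex of a CW approximation of $Q$, forms \eqref{eq:PT}, and passes to
the colimit.

By Lemma~\ref{lem:PT}, the maps in this colimit are our umkehr maps for the
pullbacks of $f$.  By Proposition~\ref{prop:triangle}(b) and
\eqref{eq:push-pull}, their colimit is $f^!$.
By Example~\ref{ex:equivalences}, the zig-zag carries $f^!$ to $r_S^!$.
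\end{proof}

In particular, the comparison with Chataur and Menichi's theory in
\cite[section 8]{HL}, and the calculations in \cite[section 9]{HL}
and \cite{LahtinenHigher}, apply unchanged to the operations
\eqref{eq:operation}.

\end{document}
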